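\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[Removal for congruent copies]{On congruent copies of finite configurations in measurable sets, and removal on nilmanifolds}
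\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05D10, 11B30, 52C10; Secondary 05C65, 22E25}
\keywords{Congruent copies, removal results, supersaturation, nilmanifolds}

\begin{abstract}
We prove a removal lemma for congruent copies of an arbitrary set $P$ of at most $d$ points in $\R^d$: if a measurable subset of a cube contains a small proportion of the copies of $P$, then all its copies can be destroyed by deleting a set of small density. Consequently, a subset of a large cube whose density exceeds the independence density of $P$ by a fixed margin contains a positive proportion of the copies of $P$. This supersaturation theorem was proved by Bukh for two points and by Castro-Silva for affinely independent sets, and the affinely dependent case was left open. For similar copies with ratio in an interval, we obtain a removal lemma with no restriction on the number of points. The proofs transfer the problem to a nilmanifold. There the copies can be represented by a measurable hypergraph, and the removal sets can be symmetrized by the method of Candela, Szegedy and Vena.
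\end{abstract}

\maketitle

\section{Introduction}

A basic question in Euclidean density theory is how often a large subset of $\R^d$ has to contain a prescribed finite pattern. Let $P=\{p_1,\dots,p_k\}\subset\R^d$, with $k\geq2$. A \emph{copy} of $P$ is a tuple $(x+Mp_1,\dots,x+Mp_k)$ with $x\in\R^d$ and $M\in\mathrm O(d)$. The copies lying in a product of measurable sets are counted by
\[
I_P(A_1,\dots,A_k)=\int_{\mathrm O(d)}\int_{\R^d}\prod_{j=1}^k1_{A_j}(x+Mp_j)\ud x\ud M,
\]
where $\ud M$ is the Haar probability. We write $I_P(A)$ for $I_P(A,\dots,A)$, and $|A|$ for the Lebesgue measure of $A$. A set is \emph{$P$-free} if it contains no copy of $P$. The \emph{independence density} $\alpha_d(P)$ is the supremum of the upper densities of measurable $P$-free subsets of $\R^d$.

A set of density greater than $\alpha_d(P)$ contains a copy of $P$ by definition. Supersaturation is the stronger assertion that it contains a positive proportion of all the copies. The known result of this kind is the following.

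\begin{theorem}\label{thm:known}
Let $P$ be an affinely independent set of at most $d$ points in $\R^d$. For every $\epsilon>0$ there are $c,L_0>0$ such that, if $L\geq L_0$ and $A\subset[0,L]^d$ is measurable with $|A|\geq(\alpha_d(P)+\epsilon)L^d$, then $I_P(A)\geq cL^d$.
\end{theorem}

The case of two points is due to Bukh \cite{Bukh}, and the general case to Castro-Silva \cite{CS}, for whom it is one of the main tools in the study of $\alpha_d$. The configurations in Theorem \ref{thm:known} are called admissible in \cite{CS}, and the situation for other configurations was left open there. These include arithmetic progressions, parallelograms and all planar polygons with at least four vertices. What is available for general $P$ is a consequence of the Lebesgue density theorem: if $I_P(A)$ is exactly zero, then $A$ becomes $P$-free after deleting a null set. See \cite{CS}, and \cite[Lemma 4.6]{Bekker} for an abstract statement of this type.

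Affine independence is essential to the proof of Theorem \ref{thm:known}. That proof rests on a counting lemma, going back to Bourgain \cite{Bourgain}, according to which $I_P(A)$ hardly changes when $1_A$ is blurred at a small scale. Another observation from \cite{Bourgain} shows that this fails already for three equally spaced collinear points. Since $|x-v|^2-2|x|^2+|x+v|^2=2$ for every unit vector $v$, the set
\begin{equation}\label{eq:example}
\big\{x:\dist\big((N+\tfrac14)|x|^2,\Z\big)<\tfrac18\big\}\qquad(N\in\N)
\end{equation}
contains no such triple with unit spacing, although its indicator function tends weakly to $1/4$ as $N\to\infty$. Thus arbitrarily fine oscillations can decide whether a set has many copies or none.

For systems of linear equations, supersaturation follows from the arithmetic removal lemmas initiated by Green \cite{Green}; see \cite{KSV,Shapira} for finite fields and \cite{CSV} for compact abelian groups. Our main result is a removal lemma for congruent copies, which are defined by quadratic equations as well as linear ones.

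\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ have $k$ points, where $2\leq k\leq d$. For every $\epsilon>0$ there is $\delta=\delta(\epsilon,P,d)>0$ with the following property. If $L\geq1$ and $A_1,\dots,A_k\subset[0,L]^d$ are Borel sets with $I_P(A_1,\dots,A_k)\leq\delta L^d$, then there are Borel sets $R_j\subset A_j$ with $|R_j|\leq\epsilon L^d$ such that $\prod_j(A_j\setminus R_j)$ contains no copy of $P$.
\end{theorem}

This removes the independence assumption from Theorem \ref{thm:known}. The short deduction is at the end of Section \ref{sec:removal}.

\begin{theorem}\label{thm:super}
The conclusion of Theorem \ref{thm:known} holds for every set $P\subset\R^d$ with $2\leq|P|\leq d$.
\end{theorem}

Both theorems hold under a weaker condition than $k\leq d$, given in Proposition \ref{prop:control}. It covers, for instance, the $2^r$ vertices of an $r$-dimensional box in $\R^{2r}$. If the size of the copies may vary in an interval, however short, then no condition is needed.

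\begin{theorem}\label{thm:similar}
Let $P\subset\R^d$ have $k\geq2$ points and let $0\leq a<b$. For every $\epsilon>0$ there is $\delta>0$ with the following property. If $L\geq1$ and $A_1,\dots,A_k\subset[0,L]^d$ are Borel sets with $\int_a^bI_{tP}(A_1,\dots,A_k)\ud t\leq\delta L^d$, then there are Borel sets $R_j\subset A_j$ with $|R_j|\leq\epsilon L^d$ such that $\prod_j(A_j\setminus R_j)$ contains no tuple $(x+tMp_j)_j$ with $x\in\R^d$, $M\in\mathrm O(d)$ and $t\in[a,b]$.
\end{theorem}

Affinely dependent configurations have been studied from other points of view. Ziegler \cite{Ziegler} used nilmanifolds to find approximate copies of their large dilates in sets of positive density. Lyall and Magyar \cite{LM} found exact copies of large dilates of products of simplices. Over finite fields, spherical configurations were counted by Lyall, Magyar and Parshall \cite{LMP} and, using nilsequences, by Sun \cite{Sun}. These results do not give removal or supersaturation at a fixed scale in $\R^d$.

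Let us describe the proof. Its starting point is the method by which Candela, Szegedy and Vena \cite{CSV}, extending an argument of Szegedy \cite{Szegedy}, obtained their removal lemma for compact abelian groups. They represent the solutions of a system by a measurable hypergraph and apply hypergraph removal. They then average the deleted edge sets over the symmetries of the representation, so that these sets descend to the original group. The copies of $P$ do not form a group, and we do not know such a representation for them. However, the fine oscillations that affect $I_P$ turn out to be described by polynomial orbits on nilmanifolds, of which \eqref{eq:example} is the simplest instance. The values of these orbits on the copies of $P$ fill out a homogeneous space, and on this space the method can be made to work. It gives a constant independent of the nilmanifold. This independence is crucial, because the nilmanifold has to be chosen after the accuracy of the approximation.

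Two further points need attention. First, a removal lemma must destroy every copy, not just almost every copy, by deleting single points. We therefore need the orbits to lie exactly in the homogeneous space, after a correction depending on one point at a time. A factorization in the style of Green and Tao \cite{GT}, applied to the joint orbit, gives a correction depending on the whole copy. We use instead a factorization which is made for each point separately, by means of an $\R$-linear complement of the bounded numbers in an ultrapower of $\R$. Second, the copies of $P$ carry a singular measure, and we must show that $I_P$ is nevertheless governed by a Gowers norm.

Section \ref{sec:nil} contains the removal lemma on nilmanifolds, and Section \ref{sec:orbits} the results on polynomial orbits. In Section \ref{sec:removal} we combine these to prove a removal lemma for every analytic family of configurations that is controlled by a Gowers norm. In Section \ref{sec:control} we verify this hypothesis for congruent and for similar copies. Section \ref{sec:remarks} discusses what remains open. Appendix \ref{app} adapts the inverse theorem of Green, Tao and Ziegler to $\R^d$.

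\section{A symmetry-preserving removal lemma on nilmanifolds}\label{sec:nil}

By a \emph{nilpotent group} we mean a connected, simply connected nilpotent Lie group. A \emph{nilmanifold} is a quotient $G/\Gamma$ of such a group by a lattice, equipped with its Haar probability. A closed connected subgroup $K$ is \emph{rational} if $K\cap\Gamma$ is a lattice in $K$. We use the following standard facts; see \cite[Chapter 5]{CG}. The rational subgroups form a countable family, which is closed under intersections and contains the centre and the terms of the lower central series. If $K$ is normal and rational, then $G/K\Gamma$ is a nilmanifold of $G/K$. The fibres of $G/\Gamma\to G/K\Gamma$ are then the $K$-orbits, and their $K$-invariant probabilities disintegrate the Haar probability.

We write $[k]=\{1,\dots,k\}$, and $v_{-j}$ for a tuple $v$ with its $j$-th coordinate omitted. We need the following case of the removal lemma for measurable hypergraphs \cite[Lemma 2.4]{CSV}.

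\begin{lemma}\label{lem:hyp}
For $k\geq2$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $V_0,\dots,V_k$ be probability spaces, and for $j\in[k]$ let $E_j\subset\prod_{i\neq j}V_i$ be measurable. Suppose that the set of $v\in\prod_iV_i$ with $v_{-j}\in E_j$ for all $j\in[k]$ has measure at most $\delta$. Then there are measurable sets $R_j\subset E_j$ of measure at most $\epsilon$ such that no $v$ satisfies $v_{-j}\in E_j\setminus R_j$ for all $j\in[k]$.
\end{lemma}

The possibility of a removal result on nilmanifolds is raised at the end of \cite{CSV}. The version that serves our purpose is the following.

\begin{lemma}\label{lem:nil}
For $k\geq2$ and $\epsilon>0$ there is $\delta=\delta(k,\epsilon)>0$ with the following property. Let $Z=H/\Gamma$ be a nilmanifold, let $K_1,\dots,K_k$ be normal rational subgroups of $H$, and let $\pi_j:Z\to Z_j=H/K_j\Gamma$ be the projections. If $D_j\subset Z_j$ are Borel sets and $\bigcap_j\pi_j^{-1}(D_j)$ has measure at most $\delta$, then there are Borel sets $S_j\subset Z_j$ of measure at most $\epsilon$ such that $\bigcap_j\pi_j^{-1}(D_j\setminus S_j)=\emptyset$.
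\end{lemma}

\begin{proof}
The groups $K_j$ are not compact in general, so we first find substitutes for their Haar probabilities. For $z\in Z$, let $\nu_{j,z}$ be the invariant probability on $K_jz$, and let $\Gamma_{j,z}$ be the stabilizer of $z$ in $K_j$. This stabilizer is a conjugate of $K_j\cap\Gamma$ by an element of a fixed compact set. Hence there is a compact $C_j\subset K_j$ with $K_j=\Gamma_{j,z}C_j$ for all $z$. As $K_j$ is amenable and unimodular, it has a compact subset $V_j$ with $0<|V_j|$ and $|V_jC_j|\leq2|V_j|$, where $|\cdot|$ is Haar measure on $K_j$. We claim that
\begin{equation}\label{eq:dom}
\text{for $u$ uniform in $V_j$ and any $z\in Z$, the law of $uz$ is at most $2\nu_{j,z}$.}
\end{equation}
Indeed, let $D\subset C_j$ be a Borel fundamental domain for $\Gamma_{j,z}$ acting on the left. The density of the law of $uz$ at a point $u_0z$ is $|D|\cdot\#\{a\in\Gamma_{j,z}:u_0a\in V_j\}/|V_j|$. The corresponding sets $u_0aD$ are disjoint and lie in $V_jC_j$, so this density is at most $2$.

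Give each $V_j$ its uniform probability, put $V_0=Z$, and define
\[
\Psi(y,u_1,\dots,u_k)=(u_1\cdots u_k)^{-1}y .
\]
The map $\Psi:\prod_iV_i\to Z$ preserves measure. Since $\pi_j$ is $H$-equivariant and $K_j$ acts trivially on $Z_j$, the map $\pi_j\circ\Psi$ does not depend on $u_j$. The condition $\pi_j\circ\Psi\in D_j$ therefore defines an edge set $E_j\subset\prod_{i\neq j}V_i$. For a suitable $\delta(k,\epsilon)$, Lemma \ref{lem:hyp} gives removal sets $R_j\subset E_j$ of measure at most $\epsilon/(2k)$.

We now average these sets. For $u$ uniform in $V_1\times\cdots\times V_k$, let
\[
r_j(z)=\mathbb P\big((u_1\cdots u_kz,\,u_{-j})\in R_j\big),\qquad
\bar r_j(\pi_jz)=\int r_j\ud\nu_{j,z}.
\]
The integrals of $r_j$ over $Z$ and of $\bar r_j$ over $Z_j$ both equal the measure of $R_j$. So $S_j=\{\bar r_j\geq1/(2k)\}$ has measure at most $\epsilon$.

Moreover $r_j(z)\leq2\bar r_j(\pi_jz)$ for every $z$. To see this, fix $u_{-j}$ and put $b=u_{j+1}\cdots u_k$. By \eqref{eq:dom} the law of $u_jbz$ is at most $2\nu_{j,bz}$. On the other hand, if $z'$ has law $\nu_{j,z}$, then $u_jbz'$ has law exactly $\nu_{j,bz}$, because $K_j$ is normal.

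Finally, suppose that $\pi_jz\in D_j$ for all $j$. For every $u$, the point $v=(u_1\cdots u_kz,u)$ satisfies $\Psi(v)=z$. Hence $v_{-j}\in E_j$ for all $j$, and so $v_{-j}\in R_j$ for some $j$. It follows that $\sum_jr_j(z)\geq1$, and therefore $\pi_jz\in S_j$ for some $j$.
\end{proof}

\section{Polynomial orbits and their limit distributions}\label{sec:orbits}

Fix a non-principal ultrafilter on $\N$. Limits in $n$ are taken along it, and ``almost all $n$'' refers to it. We identify sequences that agree for almost all $n$. Let ${}^*\R$ be the resulting ultrapower of $\R$, and let $\cO\subset{}^*\R$ be the $\R$-subalgebra of bounded elements. We fix an $\R$-linear subspace $\cJ$ such that
\[
{}^*\R=\cO\oplus\cJ .
\]

Let $G/\Gamma$ be a nilmanifold. We denote the Lie algebra of $G$ by $\fg$, and its lower central series by $\fg=\fg_1\supseteq\fg_2\supseteq\cdots$. A \emph{polynomial orbit} is a sequence $g=(g_n)$ of maps $\R^d\to G$ such that the $\log g_n$ are polynomials of bounded degree. A \emph{nilsequence} is a sequence of functions $x\mapsto F(g_n(x)\Gamma)$, where $g$ is a polynomial orbit and $F:G/\Gamma\to\R$ is continuous. Taking products of nilmanifolds shows that the nilsequences form an algebra.

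For a real function $f$ and $h=(h_1,\dots,h_s)$, put
\[
\Delta_hf(x)=\prod_{\omega\in\{0,1\}^s}f(x+\omega_1h_1+\dots+\omega_sh_s).
\]
If $f$ is bounded and compactly supported on $\R^d$, its Gowers norm is given by $\|f\|_{U^s}^{2^s}=\iint\Delta_hf(x)\ud x\ud h$. Functions defined on a cube are extended by zero. The following statement is deduced from \cite{GTZ} in Appendix \ref{app}.

\begin{proposition}\label{prop:inverse}
Let $s\geq2$, let $Q\subset\R^d$ be a cube, and let $f_n:Q\to[-1,1]$ be measurable functions with $\lim\|f_n\|_{U^s}>0$. Then there is a nilsequence such that $\lim\int_Qf_n(x)F(g_n(x)\Gamma)\ud x\neq0$.
\end{proposition}

\subsection{Pure orbits}

The point of the next definition is that it is preserved both by forming tuples and by analytic substitutions.

\begin{defn}
Let $\Omega$ be a connected real-analytic manifold and let $y_0\in\Omega$. A sequence of maps $h_n:\Omega\to G$ is \emph{pure at $y_0$} if
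\begin{equation}\label{eq:pure}
\log h_n=\sum_{i=1}^I\lambda_{i,n}a_i,
\end{equation}
where each $a_i:\Omega\to\fg$ is analytic with $a_i(y_0)=0$, and each $\lambda_i=(\lambda_{i,n})_n$ lies in $\cJ$. The \emph{hull} of $h$ is the smallest rational subgroup $H$ such that $h_n(\Omega)\subset H$ for almost all $n$.
\end{defn}

In \eqref{eq:pure} we may always take the $\lambda_i$ linearly independent over $\R$. The $a_i$ then take values in the Lie algebra $\fh$ of the hull, as one sees by applying the linear functionals that vanish on $\fh$.

\begin{lemma}\label{lem:factor}
Let $g$ be a polynomial orbit and let $x_0\in\R^d$. There are polynomial orbits $e$ and $h$ such that $e_n$ converges locally uniformly, $h$ is pure at $x_0$, and for almost all $n$ we have $g_n(x)\Gamma=e_n(x)h_n(x)\Gamma$ for every $x$.
\end{lemma}

\begin{proof}
Multiplying $g_n$ on the right by an element of $\Gamma$, we may assume that $g_n(x_0)$ is bounded. We regard $\log g$ as an element of $\fg\otimes{}^*\R[x]$, and we multiply by the Baker--Campbell--Hausdorff formula. Suppose that $g=eh$ with
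\[
\log e\in\fg\otimes\cO[x],\qquad\log h\in\fg\otimes\cJ[x]+\fg_i\otimes{}^*\R[x].
\]
For $i=1$ this holds with $e=1$. Write $\log h=X+B$, where $X\in\fg\otimes\cJ[x]$ and $B\in\fg_i\otimes\cO[x]$. Replace $e$ by $e\exp(B)$ and $h$ by $\exp(-B)h$. Every bracket involving $B$ takes values in $\fg_{i+1}$, so the same conditions now hold with $i+1$ in place of $i$. After finitely many steps we have $\log h\in\fg\otimes\cJ[x]$.

The coefficients of $\log e_n$ are bounded, so $e_n$ converges locally uniformly. The element $h(x_0)=e(x_0)^{-1}g(x_0)$ is bounded and its logarithm lies in $\fg\otimes\cJ$, so this logarithm is $0$. Expanding $\log h$ in powers of $x-x_0$ gives \eqref{eq:pure}.
\end{proof}

\subsection{Equidistribution}

The next result is a variant of Leibman's equidistribution theorem \cite{Leibman}. We prove it using the classical Mautner phenomenon; compare \cite{AGH}.

\begin{proposition}\label{prop:equi}
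Let $h$ be pure on $\Omega$, with hull $H$. Put $\Gamma_H=H\cap\Gamma$, and let $\nu$ be the Haar probability on $Z=H/\Gamma_H$. Let $\mu$ be a finite, compactly supported measure on $\Omega$ which is absolutely continuous in charts. Then the images of $\mu$ under $y\mapsto(y,h_n(y)\Gamma_H)$ converge weakly to $\mu\times\nu$.
\end{proposition}

\begin{proof}
We use induction on $\dim H$, the case $H=\{1\}$ being trivial. Work in a coordinate ball $V$. By compactness and disintegration there are probabilities $\mu_y$ on $Z$ such that
\[
\lim\int_V\psi(y)F(h_n(y)\Gamma_H)\ud y=\int_V\psi(y)\int_ZF\ud\mu_y\ud y
\]
for all $F\in C(Z)$ and $\psi\in C_c(V)$, and hence for all $\psi\in L^1(V)$. We must show that $\mu_y=\nu$ for almost every $y$. If $N$ is a non-trivial central rational subgroup of $H$, then the image of $h$ in $H/N$ is pure, with hull $H/N$. By induction, for almost every $y$,
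\begin{equation}\label{eq:ind}
\text{$\mu_y$ projects to the Haar probability on $H/N\Gamma_H$ for every such $N$.}
\end{equation}

We first show that almost every $\mu_y$ is invariant under a non-trivial flow. Take the $\lambda_i$ in \eqref{eq:pure} linearly independent, and let $\bar a_i$ be the image of $a_i$ in $\fh/[\fh,\fh]$. Since $[H,H]$ is a proper rational subgroup, some $\bar a_i$ is not identically zero. It vanishes at $y_0$, so by analyticity it has a partial derivative $\partial\bar a_i$ which is not identically zero on $V$. The maps
\[
X_n=(\partial h_n)h_n^{-1}=\sum_{l\geq0}\frac{(\ad\log h_n)^l}{(l+1)!}\,\partial\log h_n
\]
lie in a fixed finite-dimensional space of analytic maps $V\to\fh$, on which we choose a norm. Modulo $[\fh,\fh]$ they equal $\sum_i\lambda_{i,n}\partial\bar a_i$. This last sequence is non-zero and has coefficients in $\cJ$, so it is unbounded. Thus $\|X_n\|\to\infty$, and $X_n/\|X_n\|$ converges to an analytic map $X\not\equiv0$. In particular $X(y)\neq0$ almost everywhere.

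Let $\fh$ act on smooth functions on $Z$ by differentiation along left translations. For smooth $F$ and $\psi\in C_c^\infty(V)$, integration by parts gives
\[
\int_V\psi(y)\,(X_n(y)F)(h_n(y)\Gamma_H)\ud y=-\int_V\partial\psi(y)\,F(h_n(y)\Gamma_H)\ud y=O(1).
\]
Divide by $\|X_n\|$, pass to the limit, and let $F$ run over a countable $C^1$-dense set. For almost every $y$ we obtain $\int X(y)F\ud\mu_y=0$ for all smooth $F$. Hence $\mu_y$ is invariant under the flow $u_t=\exp(tX(y))$.

Fix such a $y$, with $X(y)\neq0$ and satisfying \eqref{eq:ind}. Let $S$ be the closed subgroup of $H$ consisting of the elements that fix every $(u_t)$-invariant vector in $L^2(\nu)$. Its Lie algebra $\mathfrak s$ contains $X(y)$. Suppose that $X'\in\mathfrak s$ is not central in $\fh$. Choose $Y\in\fh$ with $[X',Y]\neq0$, and let $l\geq1$ be maximal such that $X''=(\ad X')^lY\neq0$. For each $c\in\R$, as $t\to\infty$,
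\[
\exp(ct^{-l}Y)\to1,\qquad\exp(tX')\exp(ct^{-l}Y)\exp(-tX')\to\exp(cX''/l!).
\]
By unitarity, every vector fixed by $\exp(\R X')$ is therefore fixed by $\exp(\R X'')$. So $X''\in\mathfrak s$, and $X''$ lies deeper in the lower central series than $X'$. Repeating this, we find a non-zero element of $\mathfrak s$ which is central in $\fh$. The centre acts on $Z$ through a torus, and the closure there of the corresponding flow is a subtorus $N/(N\cap\Gamma_H)$. Here $N$ is a non-trivial central rational subgroup, and $N\subset S$.

Continuous eigenfunctions of this subtorus span a dense subspace of $C(Z;\mathbb C)$. Let $F$ be one of them. If its character is trivial, then $\int F\ud\mu_y=\int F\ud\nu$ by \eqref{eq:ind}. Otherwise $F$ is orthogonal to the $(u_t)$-invariant vectors, so the averages $F_T=T^{-1}\int_0^TF\circ u_t\ud t$ tend to $0$ in $L^2(\nu)$. As $|F_T|$ is $N$-invariant, \eqref{eq:ind} gives
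\[
\Big|\int F\ud\mu_y\Big|=\Big|\int F_T\ud\mu_y\Big|\leq\int|F_T|\ud\mu_y=\int|F_T|\ud\nu\to0 .
\]
So again $\int F\ud\mu_y=\int F\ud\nu$, and we conclude that $\mu_y=\nu$.
\end{proof}

\section{Removal for controlled families of configurations}\label{sec:removal}

We now isolate the properties of congruent copies that the argument uses.

\begin{defn}\label{def:family}
An \emph{analytic family} consists of a connected real-analytic manifold $W$, a compactly supported probability $\sigma$ on $W$ which is absolutely continuous in charts, and analytic maps $\gamma_1,\dots,\gamma_k:W\to\R^d$, where $k\geq2$. Its \emph{copies} are the tuples $(x+\gamma_j(w))_j$ with $x\in\R^d$ and $w\in\supp\sigma$. Its counting form is
\[
\Lambda(f_1,\dots,f_k)=\int_W\int_{\R^d}\prod_jf_j(x+\gamma_j(w))\ud x\ud\sigma(w).
\]
The family is \emph{controlled} if there is $s\geq2$ with the following property. For every cube $Q$ and $\epsilon>0$ there is $\eta>0$ such that $|\Lambda(f_1,\dots,f_k)|\leq\epsilon$ whenever $f_j:Q\to[-1,1]$ are measurable and $\min_j\|f_j\|_{U^s}\leq\eta$.
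\end{defn}

\begin{theorem}\label{thm:general}
For every controlled analytic family and every $\epsilon>0$ there is $\delta>0$ with the following property. If $L\geq1$ and $A_1,\dots,A_k\subset[0,L]^d$ are Borel sets with $\Lambda(1_{A_1},\dots,1_{A_k})\leq\delta L^d$, then there are Borel sets $R_j\subset A_j$ with $|R_j|\leq\epsilon L^d$ such that $\prod_j(A_j\setminus R_j)$ contains no copy.
\end{theorem}

It suffices to prove this for each fixed cube, with $\delta$ depending on the cube. Indeed, choose an integer $\ell$ with $\|\gamma_j-\gamma_1\|_\infty\leq\ell$ on $\supp\sigma$ for all $j$. Cover $[0,L]^d$ by at most $(2L)^d$ unit lattice cubes $q$, and put $q^+=q+[-\ell,\ell]^d$. Every copy in $\prod_jA_j$ lies in some $q^+$. Let $\delta_0$ be a bound on $\Lambda$ under which one can destroy all copies in such a cube by deleting measure $2^{-d-1}\epsilon$ from each set. The count for the sets $A_j\cap q^+$ exceeds $\delta_0$ for at most $(2\ell+1)^d\delta L^d/\delta_0$ cubes $q$. For these we delete all of $A_j\cap q^+$, and for the others we apply the result for a fixed cube. If $\delta$ is small enough, the total deleted from each $A_j$ is at most $\epsilon L^d$.

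Suppose then, for a contradiction, that there are a closed cube $Q$, a number $\epsilon>0$ and Borel sets $A_{j,n}\subset Q$ such that $\Lambda(1_{A_{1,n}},\dots,1_{A_{k,n}})\to0$, while for no $n$ can the copies be destroyed by deleting measure at most $\epsilon$ from each set.

\subsection{A limit model}

Fix $w_0\in W$. Let $\cH$ be the Hilbert space ultrapower of the real space $L^2(Q)$, with inner product $\lim\int_Qf_nf_n'$. Let $\cN\subset\cH$ be the closure of the nilsequences, and let $b_j$ be the orthogonal projection of $(1_{A_{j,n}})_n$ to $\cN$.

By Lemma \ref{lem:factor}, every nilsequence coincides in $\cH$ with a sequence $F(x,h_n(x)\Gamma)$, where $F\in C(Q\times G/\Gamma)$ and $h$ is a polynomial orbit which is pure at $\gamma_j(w_0)$. Choose a countable list of such orbits that suffices to approximate $b_j$. Let $Y_j$ be the product of the corresponding nilmanifolds, and let $\psi_{j,n}:\R^d\to Y_j$ be the resulting maps. Let $Y_j^l=G_j^l/\Gamma_j^l$ be the product of the first $l$ factors, and let $h_j^l$ be the corresponding polynomial orbit in $G_j^l$.

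For each $l$, the sequence
\begin{equation}\label{eq:joint}
h_n^l(x,w)=\big(h_{j,n}^l(x+\gamma_j(w))\big)_{j\in[k]}
\end{equation}
on $\R^d\times W$ is pure at $(0,w_0)$. Apply Proposition \ref{prop:equi} for every $l$. We obtain a probability $\nu$ on $\prod_jY_j$ such that
\begin{equation}\label{eq:limit}
\lim\iint F\big(x,w,(\psi_{j,n}(x+\gamma_j(w)))_j\big)\ud x\ud\sigma(w)=\iiint F\ud x\ud\sigma\ud\nu
\end{equation}
for all continuous, compactly supported $F$. Let $\nu_j$ be the $j$-th marginal of $\nu$. Substituting $u=x+\gamma_j(w)$, we see that $(u,\psi_{j,n}(u))$ has limit distribution $\ud u\ud\nu_j$. Hence the images of $1_{A_{j,n}}\ud u$ under these maps converge to a measure $\phi_j\ud u\ud\nu_j$, where $\phi_j:\R^d\times Y_j\to[0,1]$ is Borel and vanishes outside $Q\times Y_j$.

\begin{lemma}\label{lem:zero}
We have $\displaystyle\iiint\prod_j\phi_j(x+\gamma_j(w),z_j)\ud x\ud\sigma(w)\ud\nu(z)=0$.
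\end{lemma}

\begin{proof}
The map $F\mapsto\big(F(u,\psi_{j,n}(u))\big)_n$ on $C(Q\times Y_j)$ extends to an isometry $\iota_j:L^2(Q\times Y_j)\to\cH$. A continuous function on $Q$ is a nilsequence, since $Q$ embeds in a torus. So the range of $\iota_j$ lies in $\cN$, by the Stone--Weierstrass theorem. This range contains $b_j$ by construction. By the definition of $\phi_j$, the projection of $(1_{A_{j,n}})_n$ to the range is $\iota_j\phi_j$. Hence $b_j=\iota_j\phi_j$.

In particular $b_j$ is a limit of $[0,1]$-valued elements of $\cH$. By truncation, it is represented by functions $b_{j,n}:Q\to[0,1]$. The sequence $1_{A_{j,n}}-b_{j,n}$ is orthogonal to every nilsequence, so its $U^s$ norm tends to $0$ by Proposition \ref{prop:inverse}. As the family is controlled, telescoping gives $\lim\Lambda(b_{1,n},\dots,b_{k,n})=0$.

It remains to see that this limit equals the integral in the statement. If each $\phi_j$ is replaced by a continuous $[0,1]$-valued function $F_j$ supported in $Q\times Y_j$, and $b_j$ by $\iota_jF_j$, then the equality is \eqref{eq:limit}. Both sides change by at most $\sum_j\|\phi_j-F_j\|_{L^2}|Q|^{1/2}$ under this replacement, and this quantity can be made arbitrarily small.
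\end{proof}

\subsection{Discretizing the Euclidean variable}

We next reduce to finitely many subsets of $Y_j$, by averaging over small translations. Partition $Q$ into cubes $q$ of side $\rho$, which we call \emph{cells}, and let $3q$ be the concentric closed cube of side $3\rho$. Put $B_j=\{\phi_j>0\}$ and
\[
D_j(q)=\big\{z\in Y_j:\ |\{u\in3q:(u,z)\notin B_j\}|\leq\rho^d/(2k)\big\}.
\]
If $u\in q$ and $z\notin D_j(q)$, then $(u+v,z)\notin B_j$ for a set of $v\in[-2\rho,2\rho]^d$ of measure greater than $\rho^d/(2k)$. Therefore
\begin{equation}\label{eq:loss}
\sum_q\int_{q\times D_j(q)^c}\phi_j\ud u\ud\nu_j\leq2k\,4^d\sup_{\|v\|_\infty\leq2\rho}\big\|1_{B_j}(\cdot+v,\cdot)-1_{B_j}\big\|_{L^1}\leq\frac\epsilon2
\end{equation}
for small $\rho$, by continuity of translation in $L^1$. We fix such a $\rho$.

Call a tuple of cells $(q_1,\dots,q_k)$ \emph{relevant} if $q_1\times\dots\times q_k$ contains a copy. We claim that
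\begin{equation}\label{eq:null}
\nu\big(D_1(q_1)\times\dots\times D_k(q_k)\big)=0\quad\text{for every relevant tuple.}
\end{equation}
Let the copy be given by $(x_1,w_1)$. The set $W'$ of those $w$ with $\|\gamma_j(w)-\gamma_j(w_1)\|_\infty<\rho/2$ for all $j$ has $\sigma(W')>0$. If $w\in W'$ and $\|x-x_1\|_\infty\leq\rho/2$, then $x+\gamma_j(w)\in3q_j$. So, for each $w\in W'$ and $z\in\prod_jD_j(q_j)$, the set of $x$ with $(x+\gamma_j(w),z_j)\in B_j$ for all $j$ has measure at least $\rho^d/2$. Now \eqref{eq:null} follows from Lemma \ref{lem:zero}.

\subsection{Removing every copy}

Let $T$ be the number of $k$-tuples of cells, and put
\[
\epsilon'=\frac{\epsilon}{4(T+2)|Q|}.
\]
Let $\delta'=\delta(k,\epsilon')$ be given by Lemma \ref{lem:nil}. Only now do we choose the nilmanifold. Take $l$ so large that each $D_j(q)$ differs from the preimage of some Borel set $D_j'(q)\subset Y_j^l$ by a set of $\nu_j$-measure at most $\min(\epsilon',\delta'/k)$.

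Let $H\leq\prod_jG_j^l$ be the hull of \eqref{eq:joint}, let $\Gamma_H=H\cap\prod_j\Gamma_j^l$, and let $Z=H/\Gamma_H$. The image of $\nu$ in $\prod_jY_j^l$ is also the image of the Haar probability of $Z$. Let $K_j$ be the kernel of the projection $H\to G_j^l$, a normal rational subgroup, and let $\pi_j:Z\to Z_j$ be as in Lemma \ref{lem:nil}. The natural map $Z\to Y_j^l$ factors as $\tau_j\circ\pi_j$ for a continuous map $\tau_j:Z_j\to Y_j^l$.

For almost all $n$ we have $h_n^l(x,w)\in H$ for \emph{every} $(x,w)$. The image of $h_n^l(x,w)\Gamma_H$ in $Z_j$ depends only on the $j$-th coordinate of \eqref{eq:joint}. Hence there are continuous maps $\theta_{j,n}:\R^d\to Z_j$ such that
\begin{equation}\label{eq:exact}
\pi_j\big(h_n^l(x,w)\Gamma_H\big)=\theta_{j,n}(x+\gamma_j(w))\qquad\text{for all }x,w,j.
\end{equation}
The map $\tau_j\circ\theta_{j,n}$ is the $Y_j^l$-component of $\psi_{j,n}$. By Proposition \ref{prop:equi} and the substitution used before, the limit distribution of $(u,\theta_{j,n}(u))$ is the product of Lebesgue measure and the Haar probability of $Z_j$.

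Put $D_j''(q)=\tau_j^{-1}(D_j'(q))$. By \eqref{eq:null}, for each relevant tuple the set $\bigcap_j\pi_j^{-1}(D_j''(q_j))$ has measure at most $\delta'$. Apply Lemma \ref{lem:nil} to each relevant tuple, delete all the resulting sets, and use inner regularity. This gives compact sets $C_j(q)\subset D_j''(q)$ such that $D_j''(q)\setminus C_j(q)$ has measure at most $(T+1)\epsilon'$, and such that $\bigcap_j\pi_j^{-1}(C_j(q_j))=\emptyset$ for every relevant tuple. Since $Z$ is compact, these intersections remain empty when each $C_j(q)$ is replaced by a sufficiently small open neighbourhood $O_j(q)$. Define
\[
R_{j,n}=\bigcup_q\big\{u\in A_{j,n}\cap q:\ \theta_{j,n}(u)\notin O_j(q)\big\}.
\]

For almost all $n$, the product $\prod_j(A_{j,n}\setminus R_{j,n})$ contains no copy. Indeed, a copy $(x+\gamma_j(w))_j$ in this product would lie in a relevant tuple of cells $(q_j)_j$. By \eqref{eq:exact}, the point $h_n^l(x,w)\Gamma_H$ would then belong to the empty set $\bigcap_j\pi_j^{-1}(O_j(q_j))$.

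To estimate $|R_{j,n}|$, let $\kappa_j$ be the limit of the images of $1_{A_{j,n}}\ud u$ under $u\mapsto(u,\theta_{j,n}(u))$. This measure is dominated by the product of Lebesgue and Haar measure. Its image in $Q\times Y_j^l$ coincides with that of $\phi_j\ud u\ud\nu_j$. The sets $\overline q\times O_j(q)^c$ are closed, so
\begin{align*}
\lim|R_{j,n}|&\leq\sum_q\kappa_j\big(\overline q\times O_j(q)^c\big)
\leq\sum_q\kappa_j\big(q\times D_j''(q)^c\big)+(T+1)\epsilon'|Q|\\
&\leq\sum_q\int_{q\times D_j(q)^c}\phi_j\ud u\ud\nu_j+(T+2)\epsilon'|Q|\leq\frac{3\epsilon}4,
\end{align*}
where the last step uses \eqref{eq:loss}. This contradicts the choice of the sets $A_{j,n}$, and proves Theorem \ref{thm:general}.\qed

\medskip

We end the section with the deduction of supersaturation from removal.

\begin{proof}[Proof of Theorem \ref{thm:super}, assuming Theorem \ref{thm:main}]
We may suppose that $A$ is Borel. Let $c=\delta(\epsilon/(2k),P,d)$, and suppose that $I_P(A)<cL^d$. Then $A'=A\setminus\bigcup_jR_j$ is $P$-free, and $|A'|\geq(\alpha_d(P)+\epsilon/2)L^d$. The periodic set $A'+(L+2\diam P)\Z^d$ is also $P$-free. Its density exceeds $\alpha_d(P)$ once $L$ is large in terms of $\epsilon$, $P$ and $d$, which is impossible.
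\end{proof}

\section{Controlling congruent and similar copies by a Gowers norm}\label{sec:control}

After a rigid motion we may assume that $P$ affinely spans $\R^r\subset\R^d$. Only the restriction of $M\in\mathrm O(d)$ to $\R^r$ then matters. This restriction is uniformly distributed on the Stiefel manifold $\St$ of linear isometries $\R^r\to\R^d$, which is connected if $d>r$ and has two components if $d=r$.

Let $m(P)$ be the least $m$ such that, for each $p\in P$, the set $P\setminus\{p\}$ can be covered by $m$ affine hyperplanes of $\R^r$ avoiding $p$. We have
\begin{equation}\label{eq:m}
r+m(P)\leq k.
\end{equation}
Indeed, one hyperplane covers $r$ points that form an affine basis together with $p$, and the other $k-1-r$ points can be covered one at a time.

\begin{proposition}\label{prop:control}
The following analytic families are controlled.
\begin{enumerate}
\item[(i)] The family $\gamma_j(M)=Mp_j$ on $\St$, with the uniform probability, provided that $d\geq r+m(P)$.
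\item[(ii)] The family $\gamma_j(t,M)=tMp_j$ on $\R\times W_0$, where $W_0$ is a component of $\St$, with the uniform probability on $[a,b]\times W_0$ and $a<b$.
\end{enumerate}
\end{proposition}

Theorem \ref{thm:main} follows from Theorem \ref{thm:general}, part (i) and \eqref{eq:m}. Theorem \ref{thm:similar} follows from Theorem \ref{thm:general} and part (ii), applied to each component.

To prove the proposition we pass to a torus $\T=(\R/L\Z)^d$ with its Haar probability. Let the functions $f_j$ be supported in a cube $Q$, and let $L$ be large in terms of $Q$ and the family. Then periodization changes $\Lambda$ and $\|f_j\|_{U^s}$ only by constant factors. So in the rest of this section all functions map $\T$ to $[-1,1]$, and all integrals in $x$ are over $\T$.

\subsection{Differences along random lines}

The following lemma belongs to the family of concatenation results introduced by Tao and Ziegler \cite{TZ}. The argument adapts that of Kuca \cite{Kuca}, see also \cite{KKL}. We use Gaussian weights, for which the required inequalities are exact.

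\begin{lemma}\label{lem:concat}
Let $v_1,\dots,v_m$ be random vectors in $\R^d$, none of which lies with positive probability in a fixed proper subspace. Let $(\rho_1,\dots,\rho_m)$ be independent of them, with an absolutely continuous law on $\R^m$. There is $s=s(m,d)\geq2$ such that for every $\epsilon>0$ there is $\eta>0$, independent of $f$, for which
\[
\E\Big|\int\Delta_{(\rho_1v_1,\dots,\rho_mv_m)}f\Big|\geq\epsilon\quad\Longrightarrow\quad\|f\|_{U^s(\T)}\geq\eta .
\]
\end{lemma}

\begin{proof}
For a list $\bA=(A_1,\dots,A_l)$ of positive semidefinite $d\times d$ matrices, write $h\sim\bA$ if $h_1,\dots,h_l$ are independent centred Gaussian vectors with these covariances. Put
\[
[f;\bA]=\E_{h\sim\bA}\int\Delta_hf .
\]
This is symmetric in the matrices, and $[f;\bA,\bB]=\E_{h\sim\bA}[\Delta_hf;\bB]$. Each $h_b$ is distributed as a difference of two independent, identically distributed vectors. So for $l\geq1$ we have $[f;\bA]\geq0$, and the Gowers--Cauchy--Schwarz inequality gives
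\begin{equation}\label{eq:gcs}
\Big|\E_{h\sim\bA}\int\prod_{\omega\in\{0,1\}^l}f_\omega(x+\omega\cdot h)\ud x\Big|^{2^l}\leq[f_0;\bA].
\end{equation}

\emph{Step 1.} Let the list $\bA$, of length $l$, and a further matrix $B$ depend on a random index $i$. Let $i'$ be an independent copy of $i$. We show that
\begin{equation}\label{eq:one}
\big(\E_i[f;\bA(i),B(i)]\big)^{2^{2l+1}}\leq\E_{i,i'}[f;\bA(i),\bA(i'),B(i)+B(i')].
\end{equation}
Let $\beta$ be the expectation on the left, and let $\Delta_h^*f$ be $\Delta_hf$ without the factor $\omega=0$. Take $h\sim\bA(i)$, $v\sim B(i)$, $h'\sim\bA(i')$ and $v'\sim B(i')$. Applying the Cauchy--Schwarz inequality in $x$ to remove $f(x)$, we get
\[
\beta^2\leq\E\int\Delta_h^*f(x)\,\Delta_hf(x+v)\,\Delta_{h'}^*f(x)\,\Delta_{h'}f(x+v')\ud x .
\]
For $l=0$ this is \eqref{eq:one}. Otherwise, apply \eqref{eq:gcs} in $h$, where the function at $\omega=0$ is $f(\cdot+v)\,\Delta_{h'}^*f\,\Delta_{h'}f(\cdot+v')$. With Jensen's inequality, and writing $F=\Delta_hf$, this gives
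\[
\beta^{2^{l+1}}\leq\E\int F(x+v)\,\Delta_{h'}^*F(x)\,\Delta_{h'}F(x+v')\ud x .
\]
Now apply \eqref{eq:gcs} in $h'$, where the function at $\omega=0$ is $F(\cdot+v)F(\cdot+v')$. Since $v-v'$ has covariance $B(i)+B(i')$, we obtain \eqref{eq:one}.

\emph{Step 2.} We claim that for any matrices $A_1,\dots,A_l$ and any further list $\bB$, all depending on $i$, we have
\begin{equation}\label{eq:all}
\big(\E_i[f;A_1(i),\dots,A_l(i),\bB(i)]\big)^C\leq\E_{i_1,i_2,\dots}[f;\mathbf D].
\end{equation}
Here $i_1,i_2,\dots$ are independent copies of $i$. The list $\mathbf D$ is at least as long as the original list, and each of its entries is either $A_b(i_n)+A_b(i_{n'})$ with $n\neq n'$, or an entry of some $\bB(i_n)$. The constant $C\geq1$ and the form of $\mathbf D$ depend only on $l$ and the length of $\bB$.

For $l=0$ there is nothing to prove. For $l\geq1$, put $\bA=(A_1,\dots,A_{l-1})$. Applying \eqref{eq:one} with $A_l$ as the distinguished matrix produces the list
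\[
\bA(i),\quad\bA(i'),\quad A_l(i)+A_l(i'),\quad\bB(i),\quad\bB(i').
\]
Fix $i'$ and $h'\sim\bA(i')$. Apply the case $l-1$ in the index $i$ to the function $\Delta_{h'}f$, treating the last three items as the further list. Then average over $i'$ and $h'$ using Jensen's inequality. This replaces $\bA(i)$ by entries of the required form, without duplicating $\bA(i')$. Now fix the copies of $i$ and apply the case $l-1$ in the index $i'$, treating everything except $\bA(i')$ as the further list. Averaging once more proves \eqref{eq:all}.

\emph{Step 3.} The law of $(\rho_b)$ is absolutely continuous with respect to the standard Gaussian law. So the hypothesis of the lemma persists for Gaussian $(\rho_b)$, with $\epsilon$ replaced by some $\epsilon_1>0$. Put $A_b=v_bv_b^{\mathsf T}$ for $b\leq m$, and let $A_{m+1}=I$ be the identity matrix. Fourier expansion shows that $(\int g)^2\leq[g;I]$ for every $g$. Hence $\E[f;A_1,\dots,A_{m+1}]\geq\epsilon_1^2$.

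Apply \eqref{eq:all} repeatedly, $\lceil\log_2d\rceil$ times, with no further list. We obtain
\[
\E[f;D_1,\dots,D_s]\geq\epsilon_2>0,
\]
where $s=s(m,d)\geq2$ and each $D_c$ is a sum of at least $d$ independent copies of one of the $A_b$. Such a sum is almost surely positive definite. So there is $\kappa>0$, independent of $f$, such that with probability at least $1-\epsilon_2/2$ we have $D_c\geq\kappa I$ for all $c$.

On this event, the Gaussian laws project to $\T$ with densities bounded by a constant $C_\kappa$. We may replace them one at a time by the Haar probability, at the cost of a factor $C_\kappa$ each time, because the average over the remaining differences is non-negative. Thus $\epsilon_2/2\leq C_\kappa^s\|f\|_{U^s(\T)}^{2^s}$.
\end{proof}

\subsection{Congruent copies}

Each application of the Cauchy--Schwarz inequality will remove the points on one hyperplane and use up one dimension. For a subspace $E\subset\R^d$ with $\dim E\geq r$ and a positive definite $r\times r$ matrix $S$, let $\St(E,S)$ be the set of linear maps $M:\R^r\to E$ with $M^{\mathsf T}M=S$. The group $\mathrm O(E)$ acts transitively on this set, which therefore has a uniform probability.

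\begin{lemma}\label{lem:step}
Suppose that $\dim E\geq r+1$, and let $a\in\R^r$ be a unit vector. Let $M^+,M^-$ be uniform in $\St(E,S)$, equal on $a^\perp$, and conditionally independent given this common restriction. Then
\[
M^\pm=M'\pm\tfrac12ha^{\mathsf T},
\]
where $h$ and $M'$ have the following distribution. The law of $|h|$ is absolutely continuous and depends only on $S$, $a$ and $\dim E$. The direction of $h$ is uniform in $E$ and independent of $|h|$. Almost surely $S'=S-\frac14|h|^2aa^{\mathsf T}$ is positive definite and, given $h$, the map $M'$ is uniform in $\St(E\cap h^\perp,S')$.
\end{lemma}

\begin{proof}
Let $E_0=M^\pm(a^\perp)$. Given the common restriction, we have $M^\pm a=w+u^\pm$, where $w\in E_0$ is determined and $u^+,u^-$ are independent and uniform on a sphere centred at $0$ in $E\cap E_0^\perp$. This space has dimension at least $2$, and the radius is positive and depends only on $S$ and $a$.

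Put $h=u^+-u^-$ and $M'=(M^++M^-)/2$. Then $|h|$ has an absolutely continuous law. The vector $h$ is orthogonal to $E_0$ and to $u^++u^-$, hence to the range of $M'$. This gives $M'^{\mathsf T}M'=S'$. Almost surely $u^++u^-\neq0$, and then $M'$ is injective, so that $S'$ is positive definite. Finally, the law of $(h,M')$ is $\mathrm O(E)$-invariant, and $\mathrm O(E)$ is transitive on such pairs with a given value of $|h|$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}(i)]
Fix $i\in[k]$. We show that a lower bound on $|\Lambda(f_1,\dots,f_k)|$ implies one on $\|f_i\|_{U^s(\T)}$. Translating $P$ does not change $\Lambda$, so we may assume that $p_i=0$. Let $m=m(P)$, and cover $P\setminus\{0\}$ by hyperplanes $\{p:\langle a_l,p\rangle=c_l\}$, $l\in[m]$, with $|a_l|=1$ and $c_l\neq0$. Let $J_l$ be the set of $j$ such that $p_j$ lies on none of the first $l$ hyperplanes. Thus $J_0=[k]$ and $J_m=\{i\}$.

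Let $M_0$ be uniform in $\St$. Apply Lemma \ref{lem:step} successively with $a_1,\dots,a_m$, each time conditionally on the vectors already chosen, to obtain pairs $(h_l,M_l)$. At step $l$ the target space has dimension $d-l+1\geq r+1$, as required. Put $f_{j,0}=f_j$, and define
\[
f_{j,l}(y)=\prod_{\pm}f_{j,l-1}\big(y\pm\tfrac12(\langle a_l,p_j\rangle-c_l)h_l\big),\qquad
\Lambda_l=\E\int\prod_{j\in J_l}f_{j,l}(x+M_lp_j)\ud x .
\]
We claim that $\Lambda_{l-1}^2\leq\Lambda_l$. In $\Lambda_{l-1}$, substitute $x=y-c_lM_{l-1}a_l$. The $j$-th factor is then evaluated at $y+M_{l-1}(p_j-c_la_l)$. For $j\in J_{l-1}\setminus J_l$ we have $p_j-c_la_l\in a_l^\perp$. These factors therefore depend only on $y$, on $h_1,\dots,h_{l-1}$ and on the restriction of $M_{l-1}$ to $a_l^\perp$. The Cauchy--Schwarz inequality in these variables removes them, and replaces $M_{l-1}$ in the other factors by the two maps $M_l\pm\frac12h_la_l^{\mathsf T}$. Substituting $x=y-c_lM_la_l$ gives $\Lambda_l$, which proves the claim. Hence
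\[
|\Lambda(f_1,\dots,f_k)|^{2^m}\leq\Lambda_m=\E\int\Delta_{(c_1h_1,\dots,c_mh_m)}f_i .
\]
By Lemma \ref{lem:step}, the conditional law of $|h_l|$ given $h_1,\dots,h_{l-1}$ is absolutely continuous and depends only on the earlier lengths. So the lengths have an absolutely continuous joint law. The vectors $v_l=h_l/|h_l|$ form a uniformly random orthonormal frame, independent of the lengths. Lemma \ref{lem:concat} now completes the proof.
\end{proof}

\subsection{Similar copies}

Here the dilation parameter supplies all the differences that we need.

\begin{proof}[Proof of Proposition \ref{prop:control}(ii)]
Again fix $i$, assume that $p_i=0$, and suppose that $|\Lambda(f_1,\dots,f_k)|\geq\epsilon$. Put $v_j=Mp_j$. For $j\neq i$, let $\tau_j$ be independent and uniform in $[-\kappa,\kappa]$. If $\kappa$ is small in terms of $\epsilon$, $k$ and $b-a$, then replacing $t$ by $t+\sum_j\tau_j$ changes $\Lambda$ by at most $\epsilon/2$. Now replace $x$ by $x-\sum_j\tau_jv_j$. For $j\neq i$, the factor involving $f_j$ no longer depends on $\tau_j$. So $k-1$ applications of the Cauchy--Schwarz inequality give
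\[
\E\int\Delta_{((\tau_j-\tau_j')v_j)_{j\neq i}}f_i\geq(\epsilon/2)^{2^{k-1}},
\]
where the $\tau_j'$ are independent copies of the $\tau_j$. For $j\neq i$, the vector $v_j$ is uniform on a sphere if $d\geq2$, and is a non-zero constant if $d=1$. Hence Lemma \ref{lem:concat} applies.
\end{proof}

\section{Remarks}\label{sec:remarks}

We do not prove removal for congruent copies when $d<r+m(P)$, for example for polygons in the plane. The dimension enters only through Proposition \ref{prop:control}(i). By Theorem \ref{thm:general}, control by any Gowers norm in lower dimensions would extend Theorems \ref{thm:main} and \ref{thm:super} accordingly. We have also not treated subsets of the sphere, the other setting of \cite{CS}.

Our proof gives no explicit value of $\delta$, and in general $\delta$ cannot be polynomial in $\epsilon$. To see this, let $P$ be a three-term progression with unit spacing. Behrend's construction \cite{Behrend} gives Borel sets $B\subset\R/\Z$ of arbitrarily small measure $\beta$ in which the density of three-term progressions is at most $\beta^{c\log(1/\beta)}$. Let $A=\{x\in[0,3]^d:Nx_1\bmod1\in B\}$, with $N$ large. By equidistribution, $I_P(A)=O_d(\beta^{c\log(1/\beta)})$. However, up to a null set $A$ is partitioned into copies of $P$ parallel to the second axis, so at least a third of it must be deleted.

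Not every result of \cite{CS} survives in the affinely dependent case. It is shown there that $\alpha_d$ is continuous on the admissible configurations. Now a parallelogram with sides $u,v$ and $u\cdot v\neq0$ is avoided by the set $\{x:\dist(|x|^2/(4u\cdot v),\Z)<1/8\}$, which has density $1/4$. On the other hand, the independence density of a square tends to $0$ as $d\to\infty$, by \cite{FR}. Thus $\alpha_d$ is discontinuous at the square for large $d$. It would be interesting to know whether, in spite of this, the constant $\delta$ in Theorem \ref{thm:main} can be chosen locally uniformly in $P$.

\appendix

\section{The inverse theorem on Euclidean space}\label{app}

We use the following theorem of Green, Tao and Ziegler \cite{GTZ}; see also \cite{LSS}. Given $s\geq2$ and $\eta>0$, there are $c,C>0$ and a finite list of nilmanifolds with Riemannian metrics, with the following property. If $f:[N]\to[-1,1]$ satisfies $\|f\|_{U^s[N]}\geq\eta$, then $|\E_{a\in[N]}f(a)F(b^ab'\Gamma)|\geq c$ for some $G/\Gamma$ in the list, some $b,b'\in G$, and some $C$-Lipschitz function $F:G/\Gamma\to[-1,1]$. We pass to $\R^d$ by the usual suspension construction.

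\begin{proof}[Proof of Proposition \ref{prop:inverse}]
We may assume that $Q=[0,1)^d$. After a change tending to $0$ in $L^1$, we may also assume that $f_n(x)=f_n'(\lfloor Nx\rfloor)$, where $N=N_n$ and $f_n':\Z^d\to[-1,1]$ is supported on $\{0,\dots,N-1\}^d$.

In the integral defining $\|f_n\|_{U^s}^{2^s}$, fix the fractional parts of $Nx,Nh_1,\dots,Nh_s$. What remains is a Gowers inner product of translates of $f_n'$. By the Gowers--Cauchy--Schwarz inequality,
\[
\|f_n\|_{U^s}^{2^s}\leq N^{-d(s+1)}\sum_{a\in\Z^d,\ h\in(\Z^d)^s}\Delta_hf_n'(a).
\]
The linear form $\ell_n(u)=\sum_iu_i(2N)^{i-1}$ is a Freiman isomorphism of order $2$ from $\{0,\dots,N-1\}^d$ onto a subset of an interval of length $(2N)^d$. In particular it preserves the sum above, so the quoted theorem applies to the transferred function. Along the ultrafilter the nilmanifold $G/\Gamma$ is constant, and the Lipschitz functions converge uniformly to some $F$. With $q_n(u)=b_n^{\ell_n(u)}b_n'$ for $u\in\R^d$, we obtain
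\begin{equation}\label{eq:corr}
\lim N^{-d}\sum_af_n'(a)F(q_n(a)\Gamma)\neq0 .
\end{equation}

Put $\fg_0=\fg$. The polynomials $\sum_\alpha X_\alpha u^\alpha$ with $X_\alpha\in\fg_{|\alpha|}$ form a finite-dimensional nilpotent Lie algebra under the pointwise bracket. Their exponentials form a nilpotent group $G'$ of maps $\R^d\to G$, which contains every $q_n$. The subgroup $\Gamma'=\{q\in G':q(\Z^d)\subset\Gamma\}$ is discrete. It contains $\exp(Xu^\alpha)$ for all $X\in\fg_{|\alpha|}\cap\log\Gamma$. The logarithms of these elements span the Lie algebra, so $\Gamma'$ is a lattice.

Translations act unipotently on this Lie algebra. Hence the group $\widetilde G=G'\rtimes\R^d$, in which $u\in\R^d$ is written $\tau_u$ and $\tau_uq\tau_u^{-1}=q(\cdot+u)$, is a nilpotent group with lattice $\widetilde\Gamma=\Gamma'\rtimes\Z^d$. Choose a continuous function $\chi$ with compact support in $(0,1)^d$ and integral $1$. The formula
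\[
\widetilde F(\tau_\theta q\widetilde\Gamma)=\chi(\theta)F(q(0)\Gamma)\qquad(\theta\in[0,1)^d,\ q\in G')
\]
defines a continuous function on $\widetilde G/\widetilde\Gamma$. By the Baker--Campbell--Hausdorff formula, $g_n(x)=\tau_{Nx}q_n$ is a polynomial orbit, and we have
\[
\widetilde F(g_n(x)\widetilde\Gamma)=\chi(Nx-\lfloor Nx\rfloor)\,F\big(q_n(\lfloor Nx\rfloor)\Gamma\big).
\]
Therefore $\int_Qf_n(x)\widetilde F(g_n(x)\widetilde\Gamma)\ud x$ equals the normalized sum in \eqref{eq:corr}.
\end{proof}

\end{document}
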